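\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\pl}{\mathcal{P}}
\newcommand{\cp}{\textnormal{cap}}
\newcommand{\const}{\textnormal{const}}
\newcommand{\cws}{\stackrel{*}{\to}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remarks}

\begin{document}

\title[Ratios of Norms and the Bernstein--Walsh Inequality]{Ratios of Norms for Polynomials and\\ the Bernstein--Walsh Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a regular compact set with connected complement, lying in a bounded simply connected domain with boundary $\Gamma$. Prokhorov, Saff, and Yattselev found the $n$-th root asymptotics of
\[
\chi_n=\inf_{p\in\pl_{k_n}}\sup_{q\in\pl_{n-k_n}}\frac{\|pq\|_E}{\|pq\|_\Gamma},\qquad \frac{k_n}{n}\to\theta\in[0,1],
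\]
and the limit distribution of the zeros of the extremal polynomials. We give a short proof of their theorem. The asymptotics come from the weighted Bernstein--Walsh inequality, applied to each factor separately, and the zero distributions come from the case of near equality in it. The same estimates give their results on Kolmogorov widths and on the regime $k_n=o(n)$. In that regime $\Gamma$ has to be replaced by its outer boundary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $G\subset\C$ is a bounded simply connected domain, $\Gamma=\partial G$, and $E\subset G$ is a regular compact set whose complement $D=\Cb\setminus E$ is connected. We write $\|\cdot\|_K$ for the supremum norm on $K$ and $\pl_m$ for the space of polynomials of degree at most $m$. The Kolmogorov $k$-width of a class $A\subset C(E)$ is
\[
d_k(A;C(E)):=\inf_{\dim X=k}\ \sup_{h\in A}\ \inf_{f\in X}\|h-f\|_E,
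\]
the outer infimum being over subspaces of $C(E)$. For the unit ball of $H^\infty(G)$, H.~Widom \cite{Wid} showed that the $k$-th roots of these widths tend to $\exp\{-1/\cp(E,\Gamma)\}$, where $\cp(E,\Gamma)$ is the condenser capacity. S.~D.~Fisher and C.~A.~Micchelli \cite{FM} expressed the widths through a minimax problem for functions with $k$ prescribed zeros.

V.~A.~Prokhorov, E.~B.~Saff, and M.~Yattselev \cite{PSY} studied the polynomial version of that problem,
\begin{equation}
\label{eq:chi}
\chi_n:=\inf_{p\in\pl_{k_n}}\sup_{q\in\pl_{n-k_n}}\frac{\|pq\|_E}{\|pq\|_\Gamma},\qquad \frac{k_n}{n}\to\theta\in[0,1],
\end{equation}
where $0\le k_n\le n$ and $p,q\not\equiv0$. Their main theorem, Theorem \ref{thm:1} below, describes $\lim\chi_n^{1/n}$ and the zeros of the extremal polynomials in terms of two equilibrium measures, $\lambda_\theta$ on $\Gamma$ and $\mu_\theta$ on $E$. They first solve a minimax problem for measures, using the Levin--Lubinsky theorem \cite{LL} on the dependence of $\lambda_\theta$ on $\theta$, Carleson's unicity theorem, and the fine topology. They then return to polynomials through two systems of weighted extremal points and a theorem on the convergence of minima of potentials. We know of no other proof. Pairs of norms on spaces of polynomials have since been compared in much greater generality by methods of complex geometry (see \cite{CM,Fin}), with the spectrum rather than the zeros as the object of study.

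In this paper we prove the theorem directly from textbook potential theory. Three observations make the proof short.
\begin{itemize}
\item[(i)] The signed measure that is the natural candidate for $\mu_\theta$ has a single sign, by the maximum principle, and its total mass tells which. So $\theta$ stays fixed and \cite{LL} is not needed.
\item[(ii)] Once the equilibrium potentials are subtracted, the contributions of $p$ and $q$ each obey a Bernstein--Walsh inequality, and \emph{any} discretization of $(\mu_\theta,\lambda_\theta)$ is an approximate saddle point of \eqref{eq:chi}. The limit follows with no minimax problem for measures, no extremal points, and no convergence of minima.
\item[(iii)] Every assertion about zeros is an instance of one lemma on near equality in that inequality. The function occurring there is constant in a domain and equal to its global maximum, so semicontinuity makes it constant on the closure. This replaces both Carleson's theorem and the fine continuity argument.
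\end{itemize}

We owe to \cite{PSY} the two measures, the identity \eqref{eq:basic}, the idea of comparing potentials with $U^{\mu_\theta}$ and $U^{\lambda_\theta}$ by the maximum principle, and the scheme of the lower bound for the widths. No result of \cite{PSY} is assumed. The weighted Bernstein--Walsh inequality is classical \cite[Sec. III.2]{ST}, and our treatment of near equality is a variant of the argument of H.~N.~Mhaskar and E.~B.~Saff for asymptotically extremal polynomials (\cite{MS}, \cite[Sec. III.4]{ST}). Both are proved below in the form we need.

Section \ref{sec:pot} introduces the equilibrium measures, and Section \ref{sec:main} states the results. The proof of the main theorem occupies Sections \ref{sec:lem} and \ref{sec:proof1}. Sections \ref{sec:proof2} and \ref{sec:proof3} derive the two companion theorems from the same estimates.

\section{Equilibrium Measures}
\label{sec:pot}

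Measures are finite and positive unless called signed. We write $|\nu|$ for the mass of $\nu$, $\Lambda_s(K)$ for the set of measures of mass $s$ on $K$, and $\omega_K$ for the logarithmic equilibrium distribution of $K$. Let $g(z,t)$ be the Green function of $D$, set equal to zero for $z\in E$. The logarithmic and Green potentials are
\[
U^\nu(z):=-\int\log|z-t|\,d\nu(t),\qquad U_D^\nu(z):=\int g(z,t)\,d\nu(t),
\]
and $g(\cdot,\infty)=-U^{\omega_E}-\log\cp(E)$. Besides the maximum principle, we use the following standard facts.
\begin{itemize}
\item[(P1)] If $U^\nu$ is finite and continuous on the compact support of $\nu$, then it is continuous in $\C$ \cite[Thm. II.3.5]{ST}.
\item[(P2)] If $\nu$ and $\tau$ have compact supports, finite energies, and equal masses, then $\int U^{\nu-\tau}d(\nu-\tau)\ge0$, with equality only for $\nu=\tau$ \cite[Lem. I.1.8]{ST}.
\item[(P3)] If a function superharmonic near the continuum $\Gamma$ is at least $c$ quasi-everywhere on $\Gamma$, then it is at least $c$ everywhere on $\Gamma$. (A nondegenerate continuum is non-thin at each of its points, while an $F_\sigma$ polar set is thin \cite[Thms. 3.8.2, 3.8.3]{Ran}.)
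\item[(P4)] A measure $\nu$ compactly supported on $E$ or in $D\cap\C$ has a balayage $\widehat\nu$ on $\partial E$, of the same mass. In the first case $\widehat\nu$ is characterized by $U^{\widehat\nu}=U^\nu$ on $\overline D$. In the second, $U_D^\nu=U^{\nu-\widehat\nu}+\const$ in $\C$. A measure $\nu$ compactly supported in $\C\setminus\overline G$ has a balayage $\widetilde\nu$ on $\Gamma$, of the same mass, with $U^{\widetilde\nu}=U^\nu+\const$ on $\overline G$ \cite[Secs. II.4, II.5]{ST}. There are no exceptional sets here, since $D$ is regular and the other open sets being swept have simply connected components.
\end{itemize}

The first equilibrium measure is given by the basic existence theorem for Green energy with an external field \cite[Thm. II.5.10]{ST}.

\begin{theorem}
\label{thm:eq}
For $\theta\in[0,1)$ the functional
\[
J_\theta(\lambda):=\int U_D^\lambda\,d\lambda-2\int g(t,\infty)\,d\lambda(t)
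\]
has a unique minimizer $\lambda_\theta$ in $\Lambda_{1-\theta}(\Gamma)$. It has finite energy. If $S_\theta$ is its support and
\[
v_\theta:=U_D^{\lambda_\theta}-g(\cdot,\infty),\qquad
m_\theta:=\frac1{1-\theta}\left(J_\theta(\lambda_\theta)+\int g(t,\infty)\,d\lambda_\theta(t)\right),
\]
then $v_\theta\ge m_\theta$ quasi-everywhere on $\Gamma$ and $v_\theta\le m_\theta$ on $S_\theta$.
\end{theorem}

For $\theta=1$ we put $\lambda_1:=0$, $v_1:=-g(\cdot,\infty)$, and $m_1:=-\max_\Gamma g(\cdot,\infty)$. The second measure, $\mu_\theta$, is the minimizer in $\Lambda_\theta(E)$ of
\[
I_\theta(\mu):=\int U^\mu\,d\mu+2\int U^{\lambda_\theta}\,d\mu .
\]
Thus $\mu_0=0$ and $\mu_1=\omega_E$. Its existence and uniqueness will come out of Lemma \ref{lem:1}.

\section{Main Results}
\label{sec:main}

Following \cite{PSY}, we call a sequence of pairs $p_n\in\pl_{k_n}$, $q_n\in\pl_{n-k_n}$ \emph{asymptotically extremal} if
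\begin{equation}
\label{eq:extr}
\lim_{n\to\infty}\left(\frac1{\chi_n}\frac{\|p_nq_n\|_E}{\|p_nq_n\|_\Gamma}\right)^{1/n}
=\lim_{n\to\infty}\left(\frac1{\chi_n}\sup_{q\in\pl_{n-k_n}}\frac{\|p_nq\|_E}{\|p_nq\|_\Gamma}\right)^{1/n}=1.
\end{equation}
Let $\nu(h)$ be the measure that places mass $1/n$ at each zero of the polynomial $h$, counting multiplicity. Its swept versions are
\begin{align*}
\alpha(p_n)&:=\nu(p_n)_{|\overline D}+\widehat{\nu(p_n)_{|E\setminus\partial E}},\\
\beta(q_n)&:=\nu(q_n)_{|\overline G}+\widetilde{\nu(q_n)_{|\C\setminus\overline G}}+\frac{n-k_n-\deg q_n}{n}\,\omega_\Gamma .
\end{align*}
The measure $\alpha(p_n)$ is carried by $\overline D$ and has mass at most $k_n/n$, while $\beta(q_n)$ is carried by $\overline G$ and has mass $1-k_n/n$. By (P4), and since $U^{\omega_\Gamma}$ is constant on $\overline G$,
\begin{equation}
\label{eq:sweep}
U^{\alpha(p_n)}=U^{\nu(p_n)}\ \text{ on }\overline D,\qquad
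U^{\beta(q_n)}=U^{\nu(q_n)}+\const\ \text{ on }\overline G .
\end{equation}
Weak-star convergence, denoted by $\cws$, is understood on the sphere $\Cb$.

\begin{theorem}[{\cite[Thm. 3.1]{PSY}}]
\label{thm:1}
If $k_n/n\to\theta\in[0,1]$, then
\begin{equation}
\label{eq:limit}
\lim_{n\to\infty}\frac1n\log\chi_n=m_\theta .
\end{equation}
Suppose that $\theta\in(0,1)$ and that $\{p_n,q_n\}$ is asymptotically extremal. Then every weak-star limit point $\nu$ of $\{\nu(p_n)\}$ satisfies $\nu\in\Lambda_\theta(E)$ and $\widehat\nu=\mu_\theta$, and
\[
\alpha(p_n)\cws\mu_\theta,\qquad \beta(q_n)\cws\lambda_\theta .
\]
If $\Cb\setminus S_\theta$ is connected, then also $\nu(q_n)\cws\lambda_\theta$.
\end{theorem}

\begin{rem}
(a) In \cite{PSY} the convergence of $\beta(q_n)$ is stated only when $\Cb\setminus S_\theta$ is disconnected.

(b) There $m_1$ is introduced as $\lim_{\theta\to1}m_\theta$. The two definitions agree, because \eqref{eq:limit} forces $m_\theta$ to be continuous on $[0,1]$: given $\theta_j\to\theta$, apply it to $k_n=[\theta_{j(n)}n]$ with $j(n)$ increasing to infinity slowly enough.
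\end{rem}

For the next theorem, let $\Gamma^*$ be the \emph{outer boundary} of $\Gamma$, that is, the boundary of the unbounded component of $\C\setminus\Gamma$. Let $\omega_{(E,\Gamma^*)}$ be the Green equilibrium distribution of $E$ relative to the component $G^*$ of $\C\setminus\Gamma^*$ that contains $G$. Put $\nu^*(p):=(n/k_n)\nu(p)$ and $\alpha^*(p):=(n/k_n)\alpha(p)$.

\begin{theorem}
\label{thm:2}
If $k_n\to\infty$ and $k_n=o(n)$, then
\[
\lim_{n\to\infty}\frac1{k_n}\log\chi_n=-\frac1{\cp(E,\Gamma^*)} .
\]
If the second limit in \eqref{eq:extr} equals $1$ with the exponent $1/k_n$ in place of $1/n$, then every weak-star limit point $\nu$ of $\{\nu^*(p_n)\}$ satisfies $\nu\in\Lambda_1(E)$ and $\widehat\nu=\omega_{(E,\Gamma^*)}$, and $\alpha^*(p_n)\cws\omega_{(E,\Gamma^*)}$.
\end{theorem}

Finally, let $A_n^\infty(G')$ consist of the restrictions to $E$ of those $h\in\pl_n$ with $\|h\|_{G'}\le1$. Put $G_\theta:=\{v_\theta>m_\theta\}$ for $\theta>0$, and $G_0:=G$.

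\begin{theorem}
\label{thm:3}
If $k_n/n\to\theta\in[0,1]$ and $G'$ is a domain with $G\subseteq G'\subseteq G_\theta$, then
\[
\lim_{n\to\infty}\frac1n\log d_{k_n}(A_n^\infty(G');C(E))=m_\theta .
\]
If $\theta=0$ and $k_n\to\infty$, then
\[
\lim_{n\to\infty}\frac1{k_n}\log d_{k_n}(A_n^\infty(G);C(E))=-\frac1{\cp(E,\Gamma^*)} .
\]
\end{theorem}

These are Theorems 3.2 and 3.3 of \cite{PSY}, which are stated there with $\Gamma$ in place of $\Gamma^*$. For a Jordan domain the two sets coincide, but in general the change is necessary. Take for $G$ the unit disk slit along $[1/2,1)$, and let $E=\{|z|\le1/4\}$. The choices $p=z^{k_n}$ and $q=1$ show that $\chi_n=4^{-k_n}$, whereas the slit makes $1/\cp(E,\Gamma)$ strictly less than $\log4$.

\section{Two Lemmas of Potential Theory}
\label{sec:lem}

We fix $\theta\in[0,1]$ and drop it from the notation $\lambda_\theta,\mu_\theta,S_\theta,v_\theta,m_\theta$.

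\begin{lemma}
\label{lem:1}
The measure $\mu$ is supported on $\partial E$, the potentials $U^\lambda$ and $U^\mu$ are continuous in $\C$, and
\begin{equation}
\label{eq:basic}
v=U^{\mu+\lambda}+\const .
\end{equation}
Moreover, $v=0$ on $E$, $v\ge m$ on $\Gamma$, and, when $\theta<1$, $v=m$ on $S$.
\end{lemma}

\begin{proof}
For $\theta=1$ this restates the formula for $g(\cdot,\infty)$, so let $\theta<1$. Near $\Gamma$ the function $v$ differs from $U^\lambda$ by a harmonic function. By Theorem \ref{thm:eq} and (P3), $v\ge m$ on $\Gamma$ and $v=m$ on $S$. Hence $U^\lambda$ is continuous by (P1). Since $E$ is regular, $v$ is continuous in $\C$ and vanishes on $E$. By (P4),
\[
v=U^{\sigma+\lambda}+\const,\qquad \sigma:=\omega_E-\widehat\lambda,
\]
where $\sigma$ is a signed measure on $\partial E$ of total mass $\theta$.

The function $v$ is harmonic off $E\cup S$ and tends to $-\infty$ at infinity. If $m\le0$, the maximum principle gives $v\le0$ in $\C$. If $m>0$, it gives $v\ge0$ in $G$. So the points of $E$ are either all maxima or all minima of $v$ in $G$, and by the mean value criterion $v$ is either superharmonic or subharmonic in $G$. Therefore $\sigma$ has a single sign. As its total mass is $\theta\ge0$, we get $\sigma\ge0$.

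Finally, $U^\sigma$ is continuous and $U^{\sigma+\lambda}$ is constant on $E$. Thus
\[
I_\theta(\sigma')-I_\theta(\sigma)=\int U^{\sigma'-\sigma}d(\sigma'-\sigma)
\]
for every $\sigma'\in\Lambda_\theta(E)$ of finite energy, and (P2) shows that $\sigma$ is the unique minimizer $\mu$.
\end{proof}

Zeros may tend to infinity, so we normalize the logarithmic kernel. For a measure $\nu$ on $\Cb$, $z\in\C$, and $r\ge0$, put
\[
V_r^\nu(z):=\int\log\frac{\max\{|z-t|,r\}}{1+|t|}\,d\nu(t),\qquad V^\nu:=V_0^\nu,
\]
with the integrand equal to $0$ at $t=\infty$. The function $V^\nu$ is subharmonic with Riesz measure $\nu_{|\C}$, and $V^\nu(z)\le|\nu|\log(1+|z|)$. It equals $-U^\nu+\const$ when $\nu$ has compact support in $\C$.

For $r>0$, the value $V_r^\nu(z)$ is the mean of $V^\nu$ over the circle of radius $r$ about $z$, and it decreases to $V^\nu(z)$ as $r\downarrow0$. Its kernel is continuous on $\C\times\Cb$, so $\nu_n\cws\nu$ implies $V_r^{\nu_n}\to V_r^\nu$ locally uniformly. Letting $r\downarrow0$ gives the principle of descent: for compact $L\subset\C$ and continuous $f$,
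\begin{equation}
\label{eq:descent}
\limsup_{n\to\infty}\max_L(V^{\nu_n}-f)\le\max_L(V^\nu-f).
\end{equation}

Part (a) of the next lemma is the weighted Bernstein--Walsh inequality. Parts (b) and (c) describe near equality in it.

\begin{lemma}
\label{lem:2}
Let $\tau$ be a measure with continuous potential, supported on a compact set $K\subset\C$ of positive capacity. Let $\nu_n$ be measures on $\Cb$ with $|\nu_n|\le|\tau|+\varepsilon_n$, where $0\le\varepsilon_n\to0$, and put $F_n:=V^{\nu_n}-V^\tau$.
\begin{itemize}
\item[(a)] We have $F_n\le\max_KF_n+\varepsilon_ng_K$ in $\C$, where the function $g_K:=-U^{\omega_K}-\log\cp(K)$ is nonnegative and locally bounded.
\item[(b)] Let $\Omega\subset\Cb$ be a domain with $\infty\notin\partial\Omega$, and let $L\subset\Omega\cap\C$ be compact. Suppose that $\nu_n\cws\nu$, that $\nu\ge\tau$ on $\Omega$, and that
\begin{equation}
\label{eq:near}
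\max_KF_n\le\max_LF_n+o(1).
\end{equation}
Then $V^\nu-V^\tau$ is constant on $\overline\Omega\cap\C$, and $\nu=\tau$ on $\Omega$. If $\infty\in\Omega$, then $|\nu|=|\tau|$.
\item[(c)] If, in the setting of {\rm(b)}, both $\nu$ and $\tau$ are carried by $\overline\Omega$ and $|\nu|=|\tau|$, then $\nu=\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $F_n-\varepsilon_ng_K$ is subharmonic in $\C\setminus K$ and bounded above near infinity. Since $F_n$ is upper semicontinuous and $g_K\ge0$, its upper limits at points of $K$ are at most $\max_KF_n$. Apply the maximum principle.

(b) Put $F:=V^\nu-V^\tau$ and take any real $A>\max_LF$. By (a), \eqref{eq:near}, and \eqref{eq:descent}, on any given disk $F_n\le A$ for all large $n$. Averaging over circles and letting $n\to\infty$, we get $V_r^\nu-V_r^\tau\le A$. Letting $r\downarrow0$, we get $F\le A$. So $F$ attains its supremum over $\C$ on $L$.

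Since $\nu\ge\tau$ on $\Omega$, the function $F$ is subharmonic in $\Omega\cap\C$, and hence equals its supremum throughout this domain. By upper semicontinuity it does so on $\overline\Omega\cap\C$ as well. Taking Laplacians gives $\nu=\tau$ on $\Omega\cap\C$. If $\infty\in\Omega$, it follows that $\nu_{|\C}$ has compact support, so $F=(\nu(\C)-|\tau|)\log|z|+O(1)$ at infinity. Therefore $\nu(\C)=|\tau|\ge|\nu|$. This gives $\nu(\{\infty\})=0$ and $|\nu|=|\tau|$.

(c) Either $\Omega$ is bounded or $\infty\in\Omega$, so by (b) $\nu$ has compact support in $\C$, and $U^\nu-U^\tau$ is constant on the union of the two supports. Hence $\nu$ has finite energy and $\int U^{\nu-\tau}d(\nu-\tau)=0$. By (P2), $\nu=\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}
\label{sec:proof1}

\emph{Step 1: separating the factors.} For $p\in\pl_{k_n}$ and $q\in\pl_{n-k_n}$ put
\[
\varphi_p:=V^{\nu(p)}-V^\mu,\qquad \psi_q:=V^{\nu(q)}-V^\lambda,\qquad
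\delta_n(p,q):=\frac1n\log\frac{\|pq\|_E}{\|pq\|_\Gamma}-m .
\]
By \eqref{eq:basic},
\begin{equation}
\label{eq:split}
\frac1n\log|pq|=\varphi_p+\psi_q-v+\const .
\end{equation}
Now $\|pq\|_E=\|pq\|_{\partial E}$, and $v=0$ on $\partial E$, $v\ge m$ on $\Gamma$, $v=m$ on $S$. Hence
\begin{equation}
\label{eq:sandwich}
\max_{\partial E}(\varphi_p+\psi_q)-\max_\Gamma(\varphi_p+\psi_q)
\le\delta_n(p,q)\le
\max_{\partial E}(\varphi_p+\psi_q)-\max_S(\varphi_p+\psi_q).
\end{equation}
For $\theta<1$ the set $S$ has positive capacity, because $\lambda$ has finite energy. For $\theta=1$ we fix $\varepsilon>0$ and let $S:=\{z\in\Gamma:v(z)\le m+\varepsilon\}$. This set contains a nonempty relatively open part of the continuum $\Gamma$, so it too has positive capacity. The only effect is an extra $\varepsilon$ on the right of \eqref{eq:sandwich} and of \eqref{eq:upper} below, and $\varepsilon$ is arbitrary.

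\medskip
\emph{Step 2: the limit.} Take any $p_n^*$ of degree $k_n$ with zeros on $E$, and any $q_n^*$ of degree $n-k_n$ with zeros on $\Gamma$, such that $\nu(p_n^*)\cws\mu$ and $\nu(q_n^*)\cws\lambda$. (Cut the supports into small pieces and round the masses to multiples of $1/n$.) By \eqref{eq:descent}, and since $E$ and $\Gamma$ are disjoint,
\begin{equation}
\label{eq:test}
\begin{aligned}
&\varphi_{p_n^*}\le o(1)\ \text{ locally uniformly in }\C, &\quad&\varphi_{p_n^*}\to0\ \text{ uniformly on }\Gamma,\\
&\psi_{q_n^*}\le o(1)\ \text{ locally uniformly in }\C, &&\psi_{q_n^*}\to0\ \text{ uniformly on }E.
\end{aligned}
\end{equation}
Insert these polynomials into \eqref{eq:sandwich}, and apply Lemma \ref{lem:2}(a), first with $(\tau,K)=(\mu,\partial E)$ and then with $(\tau,K)=(\lambda,S)$. We obtain
\begin{align}
\label{eq:lower}
\delta_n(p,q_n^*)&\ge\max_{\partial E}\varphi_p-\max_\Gamma\varphi_p-o(1)\ge-o(1),\\
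\label{eq:upper}
\delta_n(p_n^*,q)&\le\max_{\partial E}\psi_q-\max_S\psi_q+o(1)\le o(1),
\end{align}
where the terms $o(1)$ do not depend on $p$ or $q$. Thus $\inf_p\sup_q\delta_n(p,q)\to0$, which is \eqref{eq:limit}.

\medskip
\emph{Step 3: the zeros of $p_n$.} Let $\theta\in(0,1)$ and let $\{p_n,q_n\}$ be asymptotically extremal. By \eqref{eq:limit}, this means that
\[
\sup_q\delta_n(p_n,q)\to0\qquad\text{and}\qquad\delta_n(p_n,q_n)\to0 .
\]
The first relation and \eqref{eq:lower} give $\max_{\partial E}\varphi_{p_n}\le\max_\Gamma\varphi_{p_n}+o(1)$. In view of \eqref{eq:sweep}, this is \eqref{eq:near} for
\[
\tau=\mu,\qquad K=\partial E,\qquad L=\Gamma,\qquad\Omega=D,
\]
and for either of the sequences $\nu_n=\nu(p_n)$ and $\nu_n=\alpha(p_n)$. Let $\nu$ be a weak-star limit point of $\nu_n$. Since $\mu(D)=0$, Lemma \ref{lem:2}(b) applies along the corresponding subsequence. It shows that $\nu\in\Lambda_\theta(E)$ and that $U^\nu-U^\mu$ is constant on $\overline D$. The constant is zero, as one sees at infinity, so $\widehat\nu=\mu$. When $\nu_n=\alpha(p_n)$, the measure $\nu$ is carried by $\overline D$, and $\nu=\mu$ by Lemma \ref{lem:2}(c). Hence $\alpha(p_n)\cws\mu$.

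\medskip
\emph{Step 4: the zeros of $q_n$.} We treat two cases at once:
\[
\eta_n=\beta(q_n),\ \ \Omega=G;\qquad\qquad
\eta_n=\nu(q_n),\ \ \Omega=\Cb\setminus S\ \text{ if this set is connected}.
\]
In Lemma \ref{lem:2} take
\[
\nu_n=\alpha(p_n)+\eta_n,\qquad\tau=\mu+\lambda,\qquad K=\partial E\cup S,\qquad L=\partial E .
\]
By \eqref{eq:sweep}, $F_n=\varphi_{p_n}+\psi_{q_n}+\const$ on $\partial E\cup\Gamma$. So $\delta_n(p_n,q_n)\to0$ and the right inequality in \eqref{eq:sandwich} give \eqref{eq:near}.

Let $\eta$ be a weak-star limit point of $\eta_n$. By Step 3, the corresponding limit of $\nu_n$ is $\nu=\mu+\eta$, and $\nu\ge\tau$ on $\Omega$ because $\lambda(\Omega)=0$. Both $\nu$ and $\tau$ are carried by $\overline\Omega$; in the second case $\overline\Omega=\Cb$, as $S\subseteq\partial G$ has no interior. Their masses agree, in the first case because $|\beta(q_n)|\to1-\theta$ and in the second by Lemma \ref{lem:2}(b). Lemma \ref{lem:2}(c) now gives $\eta=\lambda$. Hence $\eta_n\cws\lambda$. \qed

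\section{Proof of Theorem \ref{thm:2}}
\label{sec:proof2}

The domain $G^*$ is bounded and simply connected. Its boundary is $\Gamma^*$, since $\Gamma^*\subseteq\overline G\setminus G^*$. As $\Gamma^*\subseteq\Gamma\subseteq\overline{G^*}$, every polynomial has the same norm on $\Gamma$ and on $\Gamma^*$.

Put $\omega:=\omega_{(E,\Gamma^*)}$ and $\kappa:=1/\cp(E,\Gamma^*)$. Then $\omega\in\Lambda_1(\partial E)$, and by regularity its Green potential $w$ relative to $G^*$ is continuous on $\overline{G^*}$, equals $\kappa$ on $E$, and vanishes on $\Gamma^*$ \cite[Sec. II.5]{ST}. The function $H:=V^\omega+w$ is harmonic in $G^*$. It follows that $V^\omega$ is continuous in $\C$ and $H$ is continuous on $\overline{G^*}$. Redefine
\[
\varphi_p:=V^{\nu^*(p)}-V^\omega,\qquad\psi_q:=\frac1{k_n}\log|q|+H,\qquad
\delta_n(p,q):=\frac1{k_n}\log\frac{\|pq\|_E}{\|pq\|_\Gamma}+\kappa .
\]
Since $k_n^{-1}\log|pq|=\varphi_p+\psi_q-w+\const$ on $\overline{G^*}$, in place of \eqref{eq:sandwich} we have
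\[
\delta_n(p,q)=\max_{\partial E}(\varphi_p+\psi_q)-\max_{\Gamma^*}(\varphi_p+\psi_q).
\]
Also $\max_{\partial E}\psi_q\le\max_{\Gamma^*}\psi_q$, because $\psi_q$ is subharmonic in $G^*$.

Choose $p_n^*$ of degree $k_n$ with zeros on $E$ and $\nu^*(p_n^*)\cws\omega$. To choose $q_n^*$ we use the Walsh--Lebesgue theorem (\cite{Wal}, \cite[Sec. 6.3]{Ran}): on the boundary of a compact set with connected complement, every real continuous function is a uniform limit of real parts of polynomials. Given $\varepsilon>0$, it provides a polynomial $f$ with $|\operatorname{Re}f+H|<\varepsilon$ on $\Gamma^*$, and hence on $\overline{G^*}$. A Taylor section $s$ of $e^f$ then satisfies $|\log|s|+H|<2\varepsilon$ on $\overline{G^*}$. Since $k_n=o(n)$, we have $s^{k_n}\in\pl_{n-k_n}$ for all large $n$. Letting $\varepsilon\to0$ slowly, we obtain $q_n^*\in\pl_{n-k_n}$ with $\psi_{q_n^*}\to0$ uniformly on $\overline{G^*}$.

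Thus \eqref{eq:lower} and \eqref{eq:upper} hold with $\Gamma^*$ in place of both $\Gamma$ and $S$, which proves the limit. Step 3 applies unchanged, with $\tau=\omega$, $L=\Gamma^*$, and $\nu_n=\nu^*(p_n)$ or $\alpha^*(p_n)$. \qed

\section{Proof of Theorem \ref{thm:3}}
\label{sec:proof3}

Write $d$ for $d_{k_n}(A_n^\infty(G');C(E))$. The upper bounds follow from Theorems \ref{thm:1} and \ref{thm:2} once we show that $d\le\chi_n$. This is the classical comparison of Gelfand and linear widths in $C(E)$ (cf. \cite[Ch. II]{Pin}), and we include the argument.

Fix $p\in\pl_{k_n}$ and let $M:=\sup_q\|pq\|_E/\|pq\|_\Gamma$. The subspace $W:=p\,\pl_{n-k_n}$ has codimension $k_n$ in $\pl_n$. By the Hahn--Banach theorem, evaluation at $z\in E$ extends from $W$ to a linear functional $\ell_z$ on $\pl_n$ with $|\ell_z(h)|\le M\|h\|_\Gamma$. Given $\varepsilon>0$, equicontinuity provides a finite partition of unity $\{\rho_j\}\subset C(E)$ and points $z_j\in E$ with $\|h-\sum_jh(z_j)\rho_j\|_E\le\varepsilon\|h\|_\Gamma$ for all $h\in\pl_n$. The operator
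\[
Th:=\sum_j\big(h(z_j)-\ell_{z_j}(h)\big)\rho_j
\]
vanishes on $W$, so it has rank at most $k_n$. Moreover, $\|h-Th\|_E\le(M+\varepsilon)\|h\|_\Gamma$. Since $\|h\|_\Gamma\le\|h\|_{G'}$, we get $d\le M+\varepsilon$, and therefore $d\le\chi_n$.

For the lower bounds we use the theorem of Krein, Krasnosel'skii, and Milman \cite[Sec. II.1]{Pin}: if $X$ and $Y$ are finite-dimensional subspaces of a normed space and $\dim Y>\dim X$, then some nonzero $y\in Y$ has distance $\|y\|$ from $X$. With $Y=q_n^*\pl_{k_n}$ it gives
\begin{equation}
\label{eq:width}
d\ge\inf_{p\in\pl_{k_n}}\frac{\|pq_n^*\|_E}{\|pq_n^*\|_{G'}} .
\end{equation}
Take $q_n^*$, $\varphi_p$, and $\psi_q$ as in Section \ref{sec:proof1}. We have $v\ge m$ on $G'$; for $\theta=0$ this follows from Lemma \ref{lem:1} and the minimum principle. In particular, $G'$ is bounded. By Lemma \ref{lem:2}(a) and \eqref{eq:test}, uniformly in $p$,
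\begin{gather*}
\sup_{G'}(\varphi_p+\psi_{q_n^*}-v)\le\max_{\partial E}\varphi_p-m+o(1),\\
\max_{\partial E}(\varphi_p+\psi_{q_n^*}-v)=\max_{\partial E}\varphi_p+o(1).
\end{gather*}
So \eqref{eq:split} and \eqref{eq:width} yield $n^{-1}\log d\ge m-o(1)$, which proves the first assertion.

For the second, $G'=G$ and $\|\cdot\|_G=\|\cdot\|_\Gamma$ on polynomials. Taking $q_n^*$ from Section \ref{sec:proof2} in \eqref{eq:width}, and using \eqref{eq:lower} in the form proved there, we get $k_n^{-1}\log d\ge-\kappa-o(1)$. \qed

\begin{thebibliography}{99}

\bibitem{CM} H. Chen and C. Maclean, \emph{Distribution of logarithmic spectra of the equilibrium energy}, arXiv:1304.5842.

\bibitem{Fin} S. Finski, \emph{Small eigenvalues of Toeplitz operators, Lebesgue envelopes and Mabuchi geometry}, arXiv:2502.01554.

\bibitem{FM} S. D. Fisher and C. A. Micchelli, \emph{The $n$-width of sets of analytic functions}, Duke Math. J. \textbf{47} (1980), 789--801.

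\bibitem{LL} A. L. Levin and D. S. Lubinsky, \emph{Green equilibrium measures and representations of an external field}, J. Approx. Theory \textbf{113} (2001), 298--323.

\bibitem{MS} H. N. Mhaskar and E. B. Saff, \emph{The distribution of zeros of asymptotically extremal polynomials}, J. Approx. Theory \textbf{65} (1991), 279--300.

\bibitem{Pin} A. Pinkus, \emph{$n$-Widths in Approximation Theory}, Springer, Berlin, 1985.

\bibitem{PSY} V. A. Prokhorov, E. B. Saff, and M. Yattselev, \emph{Ratios of norms for polynomials and connected $n$-width problems}, arXiv:0804.3748.

\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, Berlin, 1997.

\bibitem{Wal} J. L. Walsh, \emph{The approximation of harmonic functions by harmonic polynomials and by harmonic rational functions}, Bull. Amer. Math. Soc. \textbf{35} (1929), 499--544.

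\bibitem{Wid} H. Widom, \emph{Rational approximation and $n$-dimensional diameter}, J. Approx. Theory \textbf{5} (1972), 343--361.

\end{thebibliography}

\end{document}
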